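\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\idx}{\mathsf{idx}}

\title{Determinization of Büchi Automata:\\ A Short Proof for the Unified Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two classical ways of determinizing a Büchi automaton, due to Safra and to Muller and
Schupp, are instances of a single construction of Löding and Pirogov, in which every
transition may merge sets of states in many ways. They showed that all these choices lead to
an equivalent parity automaton with $\mc{O}(n!^2)$ states. In this paper, we give a short and
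self-contained proof of their theorem. It rests on the observation that a transition maps the
positions of one macrostate monotonically to those of the next. After four elementary
properties of this map have been checked, one language inclusion follows from the pigeonhole
principle and the other from König's lemma. The state bound is a direct count. Safra trees,
split-trees, rank profiles and the run-DAG are not needed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Büchi automata \cite{Buchi} are a standard way of describing properties of infinite
executions. Applications such as reactive synthesis and the verification of probabilistic
systems call for deterministic automata, and since deterministic Büchi automata are too weak,
one has to pass to a richer acceptance condition, preferably the parity condition.

That determinization is possible was shown by McNaughton \cite{McNaughton}. Safra
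\cite{Safra} achieved $2^{\mc{O}(n\log n)}$ states with macrostates that are trees of sets.
Piterman \cite{Piterman} obtained parity automata by numbering the nodes of these trees by
age, and Schewe \cite{Schewe} bounded the number of resulting states by $\mc{O}(n!^2)$. A
second family of constructions goes back to Muller and Schupp \cite{MS}. It follows the levels
of an infinite tree of runs, and was developed by Kähler and Wilke \cite{KW}, by Fogarty,
Kupferman, Vardi and Wilke \cite{FKVW}, and by Fisman and Lustig \cite{FL}.

Löding and Pirogov \cite{LP} brought the two families together. Their macrostates are tuples
of ranked sets, and their transitions contain an operation $\op{merge}$ that may unite
neighbouring sets. Never merging gives a Muller-Schupp construction, merging certain subtrees
gives Safra's construction, and the remaining freedom can be used to save states in practice
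\cite{LP2}. Their main theorem says that every permitted choice is correct.

The usual arguments do not carry over to this setting. Proofs for Safra's construction use
that a good event erases all descendants of a node, which $\op{merge}$ need not do. Proofs in
the style of Muller and Schupp use that the macrostates are levels of a tree, which fails once
sets are merged. The only earlier proof that we know for the general theorem is the one in the
full version of \cite{LP}. For one inclusion, it reconstructs a Safra tree from each tuple and
studies truncated paths of ranks in a modified lexicographic order. For the other, it builds a
DAG with marked edges, delimits a region of it by infinite unmarked paths, and assembles a run
from finite segments. The state bound is transferred from \cite{Schewe} by a bijection with
trees.

In this paper, we prove the same theorem using a single auxiliary notion. A \emph{thread}
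starts at some set of a macrostate and always moves on to the set that receives its right
child. Our contributions are as follows:
\begin{itemize}
\item We reduce everything that the correctness proof needs to know about threads to one lemma
  on a single transition. The two language inclusions are then short arguments about threads
  that meet, and they cover all choices of $\op{merge}$ at once.
\item We count the macrostates directly, so that König's lemma is the only outside result in
  the whole proof.
\end{itemize}

Several ingredients come from earlier work. In the absence of merges, threads are essentially
the lexicographically minimal descendants that are followed by the labels in \cite{FKVW}, and
they also describe how ranks move in \cite{LP}. Tracking computations that are started at
different times until they coincide is an idea of \cite{McNaughton}. The use of leftmost
predecessors is from \cite{MS,KW}, the extraction of a run by König's lemma is standard, and
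the observation that a surviving rank can decrease only finitely often is from
\cite{Piterman}. What we add are the two direct arguments on threads, which need no tree
and are unaffected by merges.

Section~\ref{sec:preliminaries} fixes notation, and Section~\ref{sec:construction} recalls the
construction and states the theorem. Threads are introduced in Section~\ref{sec:threads} and
used in Section~\ref{sec:proof} to prove it. Section~\ref{sec:discussion} contains some closing
remarks.

\section{Preliminaries}
\label{sec:preliminaries}

Let $[m]:=\{1,\ldots,m\}$, and write an infinite word as $w=w(0)w(1)\ldots$\,. A
\emph{nondeterministic Büchi automaton} (NBA) $\mc{A}=(Q,\Sigma,\Delta,Q_0,F)$ has transitions
$\Delta\subseteq Q\times\Sigma\times Q$, initial states $Q_0$ and accepting states $F$. The
set of $x$-successors of the states in $P\subseteq Q$ is denoted by $\Delta(P,x)$. A
\emph{run} on $w$ is a sequence $q_0q_1\ldots$ with $q_0\in Q_0$ and
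$(q_i,w(i),q_{i+1})\in\Delta$ for all $i$. It is \emph{accepting} if $q_i\in F$ for infinitely
many $i$.

In a \emph{transition-based deterministic parity automaton} (TDPA), each transition carries a
natural number, its \emph{priority}, and a run is accepting if the least priority that it sees
infinitely often is even. For both kinds of automata, $L(\cdot)$ is the set of words with an
accepting run. Throughout, $\mc{A}$ is an NBA with $n\geq 1$ states.

We use König's lemma in the following form: if $V_0,V_1,\ldots$ are finite non-empty sets and
every element of $V_{i+1}$ is linked to some element of $V_i$, then there are $v_i\in V_i$
such that $v_{i+1}$ is linked to $v_i$ for all $i$.

\section{The unified construction}
\label{sec:construction}

In this section, we recall the construction of \cite{LP}. Its macrostates are \emph{ranked
slices} $(\alpha,t)$, where $t=(S_1,\ldots,S_m)$ is a tuple of pairwise disjoint non-empty
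subsets of $Q$, and $\alpha:[m]\to[m]$ is a bijection with $\alpha(m)=1$. We call $a$ the
\emph{position} and $\alpha(a)$ the \emph{rank} of $S_a$. We also admit the empty slice
($m=0$), which is reached when all runs have ended. For $q\in S_a$ let $\idx(q):=a$, and let
\[
  P_a:=S_1\cup\cdots\cup S_a,\qquad P_0:=\emptyset .
\]
A transition on $x\in\Sigma$ consists of four operations.

\begin{description}
\item[$\op{step}$.] For $a\in[m]$ let $D_a:=\Delta(P_a,x)\setminus\Delta(P_{a-1},x)$. The set
  $S_a$ is replaced by its \emph{left child} $\hat S_{2a-1}:=D_a\cap F$, which gets the rank
  $m+1$, and its \emph{right child} $\hat S_{2a}:=D_a\setminus F$, which gets the rank
  $\alpha(a)$.

\item[$\op{prune}$.] Empty sets at the left end of $(\hat S_1,\ldots,\hat S_{2m})$ are dropped
  together with their ranks. Each non-empty set is united with all the empty sets between it
  and the next non-empty set (or the right end), and gets the least rank in this group.

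  A rank is \emph{red} if it occurs before $\op{prune}$ but not afterwards. It is \emph{green}
  if an empty set carries it before $\op{prune}$ and it still occurs afterwards. The
  \emph{dominating rank} $k$ is the least red or green rank, or $n+1$ if there is none. The
  priority of the transition is $c:=2k$ if $k$ is green, and $c:=2k-1$ otherwise.

\item[$\op{merge}$.] The tuple is cut into intervals, in any way such that
  \begin{itemize}
  \item[(M1)] a set of rank less than $k$ forms an interval by itself, and
  \item[(M2)] a set of rank $k$ is the last set of its interval.
  \end{itemize}
  Each interval is replaced by the union of its sets, which gets the least of their ranks.

\item[$\op{normalize}$.] The resulting sets $t'=(S'_1,\ldots,S'_{m'})$ are given new ranks by
  any bijection $\alpha':[m']\to[m']$ that preserves the strict inequalities between their
  present ranks.
\end{description}

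Rank $1$ stays on the last set as long as there is one, so $(\alpha',t')$ is again a ranked
slice. An example is shown in Figure~\ref{fig:example}. A TDPA $\mc{B}$ is \emph{obtained by
the unified construction} if it starts in the slice $(Q_0)$, or in the empty slice when
$Q_0=\emptyset$, and uses one such transition for each slice and letter.

\begin{figure}[t]
\[
\begin{array}{rl}
  (\alpha,t): & (S_1^{\,3},\ S_2^{\,4},\ S_3^{\,2},\ S_4^{\,1})\\[1mm]
  \op{step}: & (\hat S_1^{\,5},\ \hat S_2^{\,3},\ \emptyset^5,\ \hat S_4^{\,4},\
               \emptyset^5,\ \emptyset^2,\ \hat S_7^{\,5},\ \hat S_8^{\,1})\\[1mm]
  \op{prune}: & (\hat S_1^{\,5},\ \hat S_2^{\,3},\ \hat S_4^{\,2},\ \hat S_7^{\,5},\
               \hat S_8^{\,1})\\[1mm]
  \op{merge}: & (\hat S_1^{\,5},\ (\hat S_2\cup\hat S_4)^2,\ \hat S_7^{\,5},\
               \hat S_8^{\,1})\\[1mm]
  \op{normalize}: & (\hat S_1^{\,3},\ (\hat S_2\cup\hat S_4)^2,\ \hat S_7^{\,4},\
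               \hat S_8^{\,1})
\end{array}
\]
\caption{A transition in which $\hat S_3$, $\hat S_5$ and $\hat S_6$ are empty, with ranks
written as superscripts. Rank $4$ is red and ranks $2$ and $5$ are green, so the priority is
$4$. The map of Section~\ref{sec:threads} is given by $1^+=2^+=3^+=2$ and $4^+=4$.}
\label{fig:example}
\end{figure}

\begin{theorem}[Löding and Pirogov \cite{LP}]
\label{thm:main}
For every NBA $\mc{A}$ with $n$ states, every TDPA $\mc{B}$ obtained by the unified
construction has $\mc{O}(n!^2)$ states and satisfies $L(\mc{B})=L(\mc{A})$.
\end{theorem}

\section{From ranked slices to threads}
\label{sec:threads}

Consider a transition as above, and let $P'_b:=S'_1\cup\cdots\cup S'_b$. The definition of
$\op{step}$ gives
\begin{equation}
\label{eq:prefix}
  \hat S_1\cup\cdots\cup\hat S_{2a}=\Delta(P_a,x).
\end{equation}
The later operations only drop empty sets at the left end and unite neighbours, so they
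preserve the order of the sets. For $a\in[m]$, let $a^+$ be the position in $t'$ of the set
into which the right child $\hat S_{2a}$ is united, whether it is empty or not. Let $a^+:=0$
if $\hat S_{2a}$ is dropped, and let $0^+:=0$. Then $a\mapsto a^+$ is monotone.

\begin{lemma}
\label{lem:step}
Consider a transition with priority $c$ and a position $a\in[m]$ of rank $r$.
\begin{enumerate}
\item[(a)] $\Delta(P_a,x)\subseteq P'_{a^+}$.
\item[(b)] If $a^+>0$, then $\alpha'(a^+)\leq r$. The inequality is strict if $c$ is odd and
  $c<2r$.
\item[(c)] If $c\geq 2r$, then $a^+>0$, $\alpha'(a^+)=r$ and $\Delta(P_a,x)=P'_{a^+}$.
\item[(d)] If $c>2r$, then $S'_{a^+}\cap F=\emptyset$, and $b^+<a^+$ for all $b<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from \eqref{eq:prefix}, as the order of the sets is preserved.

(b) Just before $\op{normalize}$, the set at position $a^+$ has rank at most $r$, and each
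rank in $[r]$ is carried by at most one set. So $\alpha'(a^+)$ is at most the number of ranks
in $[r]$ that are still present. If $c$ is odd and $c<2r$, then $k\in[r]$ is red, and this
number is less than $r$.

(c) Here $r\leq k$, and none of the ranks $1,\ldots,r$ is red. By (M1), each of them is the
least rank of its interval, so they all survive $\op{merge}$ and are left unchanged by
$\op{normalize}$. Since rank $r$ comes from $\hat S_{2a}$, we get $a^+>0$ and
$\alpha'(a^+)=r$. To the right of $\hat S_{2a}$, $\op{prune}$ attaches only empty sets, and
$\op{merge}$ attaches nothing by (M1) and (M2). Hence $P'_{a^+}$ is the set in
\eqref{eq:prefix}.

(d) Here $r<k$, so $r$ is neither red nor green, which implies $\hat S_{2a}\neq\emptyset$.
Thus $\op{prune}$ does not unite $\hat S_{2a}$ with anything on its left, and by (M1),
$\op{merge}$ does not unite it with anything at all. This gives
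$S'_{a^+}=\hat S_{2a}\subseteq Q\setminus F$, and $b^+<a^+$ for $b<a$.
\end{proof}

Now fix a word $w$, and let $(\alpha_0,t_0),(\alpha_1,t_1),\ldots$ be the run of $\mc{B}$ on
$w$. We write $S_{i,a}$, $P_{i,a}$ and $\idx_i$ for the data of the slice at time $i$, and
$\hat S_{i,h}$ and $c_i$ for the data of the transition from time $i$ to time $i+1$. By
\eqref{eq:prefix}, the states in $t_i$ are exactly those that $\mc{A}$ can reach on the first
$i$ letters of $w$.

\begin{definition}
A \emph{thread} is a sequence $(a_i)_{i\geq j}$ that starts with a position $a_j$ of $t_j$ and
satisfies $a_{i+1}=a_i^+$, where $a_i^+$ is taken in the transition from time $i$ to time
$i+1$. The \emph{thread of a state $q$ at time $j$} is the one with $a_j=\idx_j(q)$. Two
threads \emph{meet} if they agree at some time, and hence at all later times.
\end{definition}

By monotonicity, threads do not cross: $a_i\leq b_i$ implies $a_{i+1}\leq b_{i+1}$.

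\section{Size and correctness of the construction}
\label{sec:proof}

In this section, we prove Theorem~\ref{thm:main}. We first bound the number of states and then
show the two language inclusions.

\subsection{The number of macrostates}

\begin{lemma}
\label{lem:count}
There are at most $1+e\cdot n!^2$ ranked slices.
\end{lemma}

\begin{proof}
Every slice with $m\geq1$ sets arises by listing $Q$ in some order, marking $m$ entries of the
list as the ends of $S_1,\ldots,S_m$, discarding the entries behind the last mark, and
distributing the ranks $2,\ldots,m$ over the first $m-1$ sets. So the number of non-empty
slices is at most
\[
  \sum_{m=1}^{n} n!\binom{n}{m}(m-1)!
  \;=\; n!^2\sum_{m=1}^{n}\frac{1}{m\,(n-m)!}\;\leq\; e\cdot n!^2 .\qedhere
\]
\end{proof}

\subsection{From a run of the NBA to acceptance by the TDPA}

The idea is to start a thread whenever the accepting run visits $F$. Infinitely many of these
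threads meet, and by Lemma~\ref{lem:step}(d) this requires small priorities.

\begin{lemma}
\label{lem:complete}
If $w\in L(\mc{A})$, then $w\in L(\mc{B})$.
\end{lemma}

\begin{proof}
Let $q_0q_1\ldots$ be an accepting run on $w$. For each of the infinitely many $j$ with
$q_j\in F$, consider the thread $(a_i)_{i\geq j}$ of $q_j$ at time $j$. By
Lemma~\ref{lem:step}(a) and induction, it satisfies
\begin{equation}
\label{eq:bound}
  1\leq\idx_i(q_i)\leq a_i\qquad\text{for all } i\geq j .
\end{equation}
By Lemma~\ref{lem:step}(b), its rank $\alpha_i(a_i)$ never increases, and so has a final value
in $[n]$. Infinitely many of these threads have the same final rank $r$. Any two of them meet,
because the rank determines the position. Fix one of them and call it $(a_i)$.

Once its rank has settled at $r$, Lemma~\ref{lem:step}(b) excludes all odd priorities below
$2r$. It therefore suffices to show that $c_i\leq 2r$ for infinitely many $i$. Suppose instead
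that $\alpha_i(a_i)=r$ and $c_i>2r$ for all $i$ from some time $i_0$ on. Among our threads
with final rank $r$, take one that starts at a time $j>i_0$, and call it $(b_i)$. By
Lemma~\ref{lem:step}(d), the set $S_{j,a_j}$ does not contain the accepting state $q_j$, so
\eqref{eq:bound} gives $b_j=\idx_j(q_j)<a_j$. By Lemma~\ref{lem:step}(d) again, $b_i<a_i$ for
all $i\geq j$. Thus the two threads do not meet, a contradiction.
\end{proof}

\subsection{From acceptance by the TDPA to a run of the NBA}

For the converse, we look for a run among the states whose threads meet the thread of the
accepting rank. A \emph{leftmost predecessor} of a state $q$ in $t_{i+1}$ is a state $p$ in
$t_i$ with $(p,w(i),q)\in\Delta$ for which $b=\idx_i(p)$ is minimal. Every such $q$ has one,
and by the definition of $\op{step}$, if $q\notin F$ then $q\in\hat S_{i,2b}$.

\begin{lemma}
\label{lem:sound}
If $w\in L(\mc{B})$, then $w\in L(\mc{A})$.
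\end{lemma}

\begin{proof}
Let $2k$ be the least priority that occurs infinitely often. Choose $i_0$ such that
$c_{i_0-1}=2k$ and $c_i\geq2k$ for all $i\geq i_0$. In the transition to time $i_0$, the ranks
$1,\ldots,k$ survive $\op{prune}$ and lie in different intervals by (M1), so $t_{i_0}$ has at
least $k$ sets. Let $(a_i)_{i\geq i_0}$ be the thread that starts at its set of rank $k$. By
Lemma~\ref{lem:step}(c),
\begin{equation}
\label{eq:stable}
  \alpha_i(a_i)=k\quad\text{and}\quad P_{i+1,a_{i+1}}=\Delta(P_{i,a_i},w(i))
  \qquad\text{for all } i\geq i_0 .
\end{equation}

Let $V_i$ consist of the states in $P_{i,a_i}$ whose thread at time $i$ meets this thread. It
is non-empty, as it contains $S_{i,a_i}$. Let $q\in V_{i+1}$, let $p$ be a leftmost
predecessor of $q$, and let $b:=\idx_i(p)$. Then $b\leq a_i$ by \eqref{eq:stable}, and
Lemma~\ref{lem:step}(a) and monotonicity give
\[
  \idx_{i+1}(q)\leq b^+\leq a_{i+1}.
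\]
So the thread of $p$ is enclosed between two threads that meet, and hence $p\in V_i$. By
König's lemma, there are states $q_i\in V_i$ for $i\geq i_0$ such that each $q_i$ is a
leftmost predecessor of $q_{i+1}$. Since $q_{i_0}$ is reachable on the first $i_0$ letters,
they extend to a run of $\mc{A}$ on $w$.

Suppose that this run is not accepting, say $q_i\notin F$ for all $i>j$, where $j\geq i_0$.
Let $b_i:=\idx_i(q_i)$. For $i\geq j$ we have $q_{i+1}\in\hat S_{i,2b_i}$, and so
$b_{i+1}=b_i^+$. Thus $(b_i)_{i\geq j}$ is the thread of $q_j$ at time $j$, and $q_j\in V_j$
gives $b_i=a_i$ for all large $i$. For these $i$, the only set of rank $k$ after $\op{step}$
is $\hat S_{i,2a_i}$, and it contains $q_{i+1}$. Hence $k$ is green only finitely often,
contradicting the choice of $k$.
\end{proof}

Lemmas~\ref{lem:count}, \ref{lem:complete} and \ref{lem:sound} together prove
Theorem~\ref{thm:main}.

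\section{Discussion and Conclusion}
\label{sec:discussion}

We have proved the theorem of Löding and Pirogov by following positions through the
macrostates, without recovering a tree from them. The proof also shows what the two
constraints on $\op{merge}$ are for. Condition (M2) enters only in the last equality of
Lemma~\ref{lem:step}(c). It keeps runs from joining the accepting rank from the right, and it
is used only for $L(\mc{B})\subseteq L(\mc{A})$. Condition (M1) protects the ranks below the
dominating one and is used for both inclusions.

Nowhere did we use that a slice and a letter always lead to the same successor. Hence
\emph{every} sequence of permitted transitions on $w$ from the initial slice is accepting if
and only if $w\in L(\mc{A})$, even when the choices depend on the whole input.

Finally, inserting $n\leq m(n-m+1)$ into the sum in Lemma~\ref{lem:count} bounds it by
\[
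  \frac{n!^2}{n}\sum_{d\geq0}\frac{d+1}{d!}\;=\;2e\cdot n!\,(n-1)! .
\]
So the direct count also recovers the sharper estimate $\mc{O}(n!\,(n-1)!)$ that is known for
transition-based acceptance \cite{Schewe,SV}.

\end{document}
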